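\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,enumerate}
\usepackage[T1]{fontenc}
\usepackage[a4paper,vmargin={2cm,3cm},includehead]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CL}{\mathcal L}

\begin{document}

\title{Repetitive planar sets without small triangles are arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-degenerate triangles with vertices in a planar lattice have areas bounded away from zero. The same is true for the vertices of a Penrose tiling, and for the other quasicrystals built in a similar way from a real number field. We prove the converse: a uniformly recurrent Delone set in the plane with no small triangles is, up to an affine map, contained in one of these quasicrystals. Finite local complexity is not assumed. This determines all uniformly recurrent Delone sets in which the directions of visible points repel each other uniformly. The main ingredient is a structural result which gives the same conclusion when every line through two nearby points borders an empty strip of a fixed width. We also show, without any recurrence assumption, that a relatively dense set with no small triangles contains projective copies of arbitrarily large grids and is covered by $O(T)$ lines in every disc of radius $T$.
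\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Main results on sets with no small triangles}
A set $S\subset\R^2$ is \emph{$R$-dense} if it meets every closed disc of radius $R$, and \emph{relatively dense} if it is $R$-dense for some $R$. It is a \emph{Delone set} if it is also uniformly discrete. We say that $S$ has \emph{no small triangles} if there exists $a>0$ such that any three of its points either are collinear or span a triangle of area at least $a$.

This is an extremal property. A relatively dense set always spans non-degenerate triangles of bounded area, so the property says that this trivial bound is sharp up to a constant. Lattices have it, and there are also aperiodic examples. Let $K\subset\R$ be a number field with ring of integers $\CO_K$. For $C>0$ put
$$
\Lambda(K,C):=\bigl\{(x,y)\in\CO_K^2\colon |\sigma(x)|,|\sigma(y)|\leq C\ \text{ for every embedding }\sigma\colon K\to\C,\ \sigma\neq\mathrm{id}\bigr\}.
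$$
These are model sets in the sense of Meyer~\cite{Me}. They have no small triangles because a non-zero algebraic integer has norm at least $1$ in absolute value.

\begin{definition}
A set $S\subset\R^2$ is \emph{arithmetic} if some invertible affine map sends it into $\Lambda(K,C)$ for some number field $K\subset\R$ and some $C>0$.
\end{definition}

The vertex sets of the Penrose and Ammann--Beenker tilings are arithmetic, with $K=\Q(\sqrt5)$ and $K=\Q(\sqrt2)$ respectively. This explains why the distribution of spacings between visible directions has a gap at zero for these sets \cite{BGHJ,MS}. It is natural to ask whether such a gap can arise for any other reason. We show that a gap which is uniform in the position of the observer cannot, as long as the set is uniformly recurrent, that is, it generates a minimal dynamical system under translations.

\begin{theorem}\label{th:main}
Let $S\subset\R^2$ be a uniformly recurrent Delone set. The following are equivalent:
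\begin{enumerate}[(i)]
\item $S$ has no small triangles;
\item there exists $\gamma>0$ such that, for all $o\in S$ and $T>0$, any two distinct rays from $o$ to points of $S$ within distance $T$ of $o$ make an angle of at least $\gamma T^{-2}$;
\item the areas of the triangles with vertices in $S$ form a uniformly discrete subset of $\R$;
\item $S$ is arithmetic.
\end{enumerate}
\end{theorem}

\begin{remarks}
$\bullet$ For sets of finite local complexity, uniform recurrence is the usual notion of repetitivity. We do not assume finite local complexity, or that $S$ generates a group of finite rank. Both are part of the conclusion.

$\bullet$ If $S$ is an arithmetic Delone set, then $S-S$ is uniformly discrete, so $S$ is a Meyer set. Hence every uniformly recurrent Delone set which is not a Meyer set spans non-degenerate triangles of arbitrarily small area.
\end{remarks}

For sets that are not uniformly recurrent we do not get a full classification. We prove instead that they share two features of the arithmetic examples. The first follows from Theorem~\ref{th:main}.

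\begin{theorem}\label{th:grids}
Let $S\subset\R^2$ be a relatively dense set with no small triangles. Then for every $N\in\N$ it contains the image of $\{0,\dots,N\}^2$ under a projective transformation.
\end{theorem}

The second is quantitative and has an independent proof, given in Section~\ref{S:lines}.

\begin{theorem}\label{th:lines}
Let $S\subset\R^2$ be a relatively dense set with no small triangles. There exists $C>0$ such that for every $T\geq C$ the points of $S$ in any disc of radius $T$ can be covered by at most $CT$ lines. In particular, each such disc contains $\gg T$ collinear points of $S$.
\end{theorem}

\begin{remark}
The order of magnitude is optimal, since a line meets a uniformly discrete set in $O(T)$ points of such a disc.
\end{remark}

\subsection{Proof strategy and the main structural result}
Only the triangles with one short side matter for Theorem~\ref{th:main}. Let $S$ be an $R$-dense Delone set. A \emph{short pair} is a pair of distinct points of $S$ at distance less than $7R$, and a \emph{short line} is the line through a short pair. We say that $S$ has \emph{corridors of width $c$} if every short line is one of the two sides of an infinite open strip of width $c$ that contains no point of $S$.

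\begin{theorem}[Structural result]\label{th:structure}
A uniformly recurrent $R$-dense Delone set in $\R^2$ which has corridors of some width $c>0$ is arithmetic.
\end{theorem}

The contrapositive is a statement of Diophantine type.

\begin{corollary}
Let $S\subset\R^2$ be a uniformly recurrent $R$-dense Delone set which is not arithmetic. For every $\varepsilon>0$ there is a short line such that each of the two open half-planes it bounds contains a point of $S$ within distance $\varepsilon$ of the line.
\end{corollary}

The proof of Theorem~\ref{th:structure} has three steps.

The first is dynamical. We show that the short lines have only finitely many directions. If their directions accumulate at the horizontal one, then by translating horizontally and passing to a limit we can create an empty horizontal strip at any prescribed height. Empty horizontal strips that were already present survive this operation, and minimality allows us to repeat it. After finitely many repetitions we obtain a set which is not $R$-dense.

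The second step is combinatorial. Once the directions are known, a bounded part of $S$ has finitely many possible shapes up to a scale factor. The corridors keep parallel short lines apart, and this forces the scale factor to take finitely many values. The same argument shows that the projection of $S$ along a short line has a locally finite difference set.

The third step is algebraic. Three of these projections yield an approximate Cauchy equation, so every $\Q$-linear function of the coordinates agrees on $S$ with an $\R$-linear function up to a bounded error. Each further projection shows that its slope preserves a finite dimensional rational vector space. This produces the number field and the bounds on the conjugates.

\subsection{Comparison with earlier results}

\subsubsection*{Directions in quasicrystals.}
Baake, G\"otze, Huck, and Jakobi~\cite{BGHJ} studied the spacings between visible directions numerically, as a way of measuring the order of a planar set. Marklof and Str\"ombergsson~\cite{MS} established a limit distribution for cut-and-project sets and a positive minimal gap for a class of examples coming from number fields. Hammarhjelm~\cite{Ha} computed the minimal gap for several families. The implications from (iv) in Theorem~\ref{th:main} use the same norm argument as these works and are not new. The new part is the implication from (i) to (iv), in which no cut-and-project scheme is given in advance. We know of no earlier result in this direction for general repetitive planar sets.

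\subsubsection*{Translation surfaces.}
Answering a question of Vorobets~\cite{Vo}, Smillie and Weiss~\cite{SW10} proved that a compact translation surface with no small triangles is a lattice surface. Theorem~\ref{th:main} is an analogue for the plane with infinitely many marked points, where there is no finite dimensional moduli space to work in.

\subsubsection*{The problems of Heilbronn and Straus.}
Erd\H{o}s, Purdy, and Straus~\cite{EPS} determined, for large $n$, the least possible ratio between the largest and the smallest non-zero triangle area in a set of $n$ points; it is linear in $n$. Large discs in a relatively dense set with no small triangles have ratio $O(n)$, so our results are inverse theorems for well distributed sets in that problem. The proof of Theorem~\ref{th:lines} uses the near orthogonality of functions supported on strips. This idea was introduced by Roth~\cite{Ro} for Heilbronn's problem; see also \cite{CPZ}.

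\subsubsection*{Origin of the other arguments.}
The repeated passage to a limit in our first step adapts an argument of Solan, Solomon, and Weiss~\cite{SSW}. They accumulate points on a line by means of shears, whereas we accumulate empty strips by means of translations. A related argument appears in \cite{SW04}. The approximate linearity in the third step is the property by which Lagarias~\cite{La} characterized Meyer sets. The principle that sparse projections of a well distributed set force algebraic slopes appears in the work of Konyagin and {\L}aba~\cite{KL} on polygonal norms.

\subsection{Further comments and an open problem}
Uniform recurrence cannot be removed from Theorem~\ref{th:structure}. To see this, take $z=(\xi,\eta)\in(0,1)^2$ with $\xi,\eta$ algebraically independent. Consider the finitely many lines joining $z$ to points of $\Z^2$ at distance less than $14$ from $z$. Remove from $\Z^2\cup\{z\}$ every point whose distance from one of these lines lies in $(0,c)$.

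The lines have distinct irrational slopes. So if $c$ is small, no point near $z$ is removed and every disc of radius $2$ loses at most one point. The remaining set is a $2$-dense Delone set. It has corridors, because its other short lines have finitely many rational directions and miss $z$. It is not arithmetic, because the ratio of two of its triangle areas is the transcendental number $\xi$.

This example does not decide whether uniform recurrence is needed in Theorem~\ref{th:main}, and we leave this open.

\begin{problem}
Is every relatively dense planar set with no small triangles arithmetic, at least after the removal of finitely many points?
\end{problem}

We also stress that condition (ii) of Theorem~\ref{th:main} is uniform in $o$. Our argument does not apply if we only know that the limiting spacing distribution seen from one point vanishes near zero.

\subsection{Notation and conventions}
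We write $B(w,\rho)$ for the closed disc with center $w$ and radius $\rho$, and $e_1,e_2$ for the standard basis of $\R^2$. A \emph{direction} is a point of the real projective line. For each direction $\theta$ we fix a linear form $\pi_\theta$ of norm $1$ on $\R^2$ whose kernel has direction $\theta$. A subset of $\R$ or $\R^2$ is \emph{locally finite} if its bounded subsets are finite. Constants implied by $O(\cdot)$, $\ll$, and $\gg$ may depend on the set $S$.

\section{Background on Delone sets}\label{S:back}
This section recalls the dynamical notions that we use and two classical results.

\subsubsection*{The space of Delone sets}
A set is \emph{$r$-separated} if distinct points of it are at distance at least $r$. For $r$-separated sets we write $S_n\to S$ if every point of $S$ is the limit of a sequence $p_n\in S_n$, and every accumulation point of such a sequence belongs to $S$. This is convergence in the Chabauty--Fell topology. For fixed $r,R>0$, the $r$-separated and $R$-dense sets form a compact metrizable space on which $\R^2$ acts continuously by translations.

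\subsubsection*{Hulls and uniform recurrence}
The \emph{hull} $X(S)$ of a Delone set $S$ is the closure of the set of its translates. We say that $S$ is \emph{uniformly recurrent} if $X(S)$ is minimal, that is, if $X(S')=X(S)$ for every $S'\in X(S)$. Such sets are also called almost repetitive; see \cite{FR}. By Zorn's lemma every hull contains a uniformly recurrent set. A Delone set $S$ has \emph{finite local complexity} if $S-S$ is locally finite.

\subsubsection*{Properties inherited by the hull}
Suppose that all triangle areas of $S$ lie in $\{0\}\cup[a,\infty)$. This set is closed, so the same holds for every member of $X(S)$.

Having corridors of width $c$ is also inherited. Suppose that translates $S_n$ of $S$ converge to $S'$. A short pair of $S'$ is a limit of short pairs of the sets $S_n$, because shortness is defined by a strict inequality. Along a subsequence, the corresponding corridors converge to an open strip of width $c$ bordering the limit line. This strip contains no point of $S'$.

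\subsubsection*{Approximately additive functions}
Let $g\colon\R\to\C$ be such that $g(t+u)-g(t)-g(u)$ is bounded. By a theorem of Hyers~\cite{Hy}, $g$ differs from an additive function by a bounded function. If moreover $g$ is bounded on bounded intervals, then so is the additive function, which is therefore linear. In that case $g(t)=\kappa t+O(1)$ for some $\kappa\in\C$.

\subsubsection*{Gallai's theorem}
For every finite $\Gamma\subset\Z^2$ and every $m\in\N$ there exists $G\in\N$ with the following property. Every coloring of $\{0,\dots,G\}^2$ with $m$ colors has a monochromatic subset of the form $v+k\Gamma$ with $v\in\Z^2$ and $k\in\N$. See \cite{GRS}.

\section{Overview of the proof and reduction to three statements}
In this section we state the three steps of the argument and deduce Theorems~\ref{th:structure}, \ref{th:main}, and \ref{th:grids} from them. The steps are proved in Sections~\ref{S:directions}--\ref{S:field}.

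\subsection{The three steps}
For an $R$-dense Delone set $S$ we write $D(S)$ for the set of directions of its short lines. The number $R$ is kept fixed when we pass to members of the hull.

\begin{proposition}\label{P:directions}
Let $S$ be a uniformly recurrent $R$-dense Delone set with corridors of width $c$. Then $D(S)$ is finite. Moreover, there exists $\rho_0>0$ such that for every $\theta\in D(S)$, every disc of radius $\rho_0$ contains a short pair with direction $\theta$.
\end{proposition}

\begin{proposition}\label{P:projections}
Under the same assumptions, $S$ has finite local complexity, and $\pi_\theta(S-S)$ is locally finite for every $\theta\in D(S)$.
\end{proposition}

The last step uses neither recurrence nor corridors.

\begin{proposition}\label{P:field}
Let $S$ be an $R$-dense Delone set of finite local complexity such that $\pi_\theta(S-S)$ is locally finite for every $\theta\in D(S)$. Then $S$ is arithmetic.
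\end{proposition}

\subsection{Proof of Theorem~\ref{th:structure} assuming the three steps}
By Proposition~\ref{P:projections}, the set satisfies the hypotheses of Proposition~\ref{P:field}, so it is arithmetic.\qed

\subsection{Proof of Theorem~\ref{th:main} assuming the three steps}
We first record a simple fact.

\begin{lemma}\label{L:isolated}
Let $S$ be an $R$-dense set whose non-degenerate triangles all have area at least $a$. Then $S$ is a Delone set. Moreover, every point of $S$ which is not on a given short line is at distance at least $2a/(7R)$ from it.
\end{lemma}

\begin{proof}
Let $p,q\in S$ be distinct. A point of $S$ which is not on the line $pq$ is at distance at least $2a/|p-q|$ from it. This gives the second claim. Some point of $S$ is at distance between $R$ and $3R$ from the line $pq$, so $|p-q|\geq 2a/(3R)$.
\end{proof}

Lemma~\ref{L:isolated} and Theorem~\ref{th:structure} show that (i) implies (iv).

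Assume (iv). An affine map multiplies all areas by the same factor, so we can suppose that $S\subset\Lambda(K,C)$. For $o,p,q\in S$, the number $\det(p-o,q-o)$ lies in $\CO_K$, and its images under the embeddings $\sigma\neq\mathrm{id}$ have modulus at most $8C^2$. If two such numbers are distinct, the norm of their difference is a non-zero integer. Hence they differ by at least $(16C^2)^{1-[K:\Q]}$. This proves (iii), and (iii) clearly implies (i).

It remains to compare (i) and (ii). Assume (i) with the constant $a$, and let $S$ be $r$-separated. Two distinct rays as in (ii) can exist only if $T\geq r$. Either they are opposite, or the sine of their angle is at least $2aT^{-2}$. So (ii) holds with $\gamma=\min(2a,\pi r^2)$.

Conversely, assume (ii) and take a non-degenerate triangle in $S$. Let $o$ be the vertex opposite a shortest side, and let $T$ be the length of a longest side. Both sides at $o$ have length at least $T/2$, and the angle $\alpha$ at $o$ satisfies $\gamma T^{-2}\leq\alpha\leq\pi/3$. The area is therefore at least $T^2\sin\alpha/8\geq\gamma/16$.\qed

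\subsection{Proof of Theorem~\ref{th:grids} assuming the three steps}
By Lemma~\ref{L:isolated}, $S$ is a Delone set. Let $S_0\in X(S)$ be uniformly recurrent. It has no small triangles, so it is arithmetic by Theorem~\ref{th:main}.

Let $\Gamma_N$ be the subset of the projective plane that consists of $\{0,\dots,N\}^2$ and the three points at infinity in the directions $e_1$, $e_2$, and $e_1+e_2$. There is a rational line that misses $\Gamma_N$. Sending this line to infinity and clearing denominators, we obtain a set $\Gamma\subset\Z^2$ which is projectively equivalent to $\Gamma_N$. By Lemma~\ref{L:copies} in the Appendix, $S_0$ contains an affine copy $\Gamma'$ of $\Gamma$.

Since $S_0\in X(S)$, there are translates of $S$ that contain arbitrarily small perturbations of $\Gamma'$. If the perturbation is small enough, then distinct points stay distinct and non-collinear triples stay non-collinear. Collinear triples become triples of area less than $a$, where $a$ is the lower bound for the non-zero areas in $S$, so they stay collinear. By Lemma~\ref{L:rigid}, the perturbed set is a projective image of $\Gamma_N$. In particular it contains a projective image of $\{0,\dots,N\}^2$.\qed

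\section{The directions of short lines}\label{S:directions}
The purpose of this section is to prove Proposition~\ref{P:directions}. We let $S$ be as in its statement and write $X:=X(S)$. Every member of $X$ is $R$-dense and has corridors of width $c$.

\subsection{Adding one empty strip}
Minimality enters through the following lemma.

\begin{lemma}\label{L:constant}
The closure of $D(S')$ is the same for all $S'\in X$.
\end{lemma}

\begin{proof}
Let $S',S''\in X$. By minimality, $S'$ is a limit of translates of $S''$. Hence every short pair of $S'$ is a limit of translates of short pairs of $S''$, and $D(S')\subset\overline{D(S'')}$. The claim follows by symmetry.
\end{proof}

We denote this common closure by $D$. For an open set $J\subset\R$ let
$$
X_J:=\{S'\in X\colon S'\cap(\R\times J)=\emptyset\}.
$$
This set is closed and invariant under horizontal translations.

\begin{lemma}\label{L:insert}
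Suppose that the horizontal direction is an accumulation point of $D$. If $X_J\neq\emptyset$, then $X_{J\cup(h-c/2,\,h+c/2)}\neq\emptyset$ for every $h\in\R$.
\end{lemma}

\begin{proof}
Let $S'\in X_J$. By Lemma~\ref{L:constant}, $S'$ has short lines whose slopes are non-zero and tend to $0$. Let $U_n$ be a corridor along the $n$-th of these lines. The middle line of $U_n$ is not horizontal, so it passes through a point $(t_n,h)$.

After passing to a subsequence, $S'-(t_n,0)$ converges to some $S''\in X_J$. The strip $U_n-(t_n,0)$ has width $c$, its middle line passes through $(0,h)$, and its slope tends to $0$. So every compact subset of $\R\times(h-c/2,h+c/2)$ is contained in $U_n-(t_n,0)$ for large $n$, and is then disjoint from $S'-(t_n,0)$. It follows that $S''$ has no point in $\R\times(h-c/2,h+c/2)$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:directions}}
Suppose that $D$ is infinite. Then it has an accumulation point, and after a rotation we can assume that this is the horizontal direction. Starting from $J=\emptyset$ and applying Lemma~\ref{L:insert} finitely many times, we find an open set $J\supset[-R,R]$ with $X_J\neq\emptyset$. This is impossible, because the members of $X$ are $R$-dense. Hence $D$ is finite, and $D(S')=D$ for every $S'\in X$.

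Suppose that the second claim fails. Since $D$ is finite, there exist $\theta\in D$ and points $w_n$ such that $B(w_n,n)$ contains no short pair of $S$ with direction $\theta$. Let $S'$ be a limit of the sets $S-w_n$ along a subsequence. Then $S'$ has a short pair with direction $\theta$, and this pair is a limit of short pairs of the sets $S-w_n$. The directions of these pairs lie in the finite set $D$ and converge to $\theta$, so they are eventually equal to $\theta$. This contradicts the choice of $w_n$.\qed

\section{Local complexity and projections}\label{S:projections}
In this section we prove Proposition~\ref{P:projections}. We begin with two elementary tools.

\subsection{Basic triangles}\label{SS:basic}
Let $S$ be any $R$-dense Delone set. For each $v\in\Z^2$ choose $p_v\in S\cap B(3Rv,R)$, and consider the triangles
$$
\{p_v,\,p_{v+e_1},\,p_{v+e_2}\}\quad\text{and}\quad\{p_{v+e_1},\,p_{v+e_2},\,p_{v+e_1+e_2}\},\qquad v\in\Z^2.
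$$
A right isosceles triangle with legs $3R$ has minimal width $3R/\sqrt2>2R$, so these triangles are non-degenerate. Their sides have length at most $(3\sqrt2+2)R<7R$.

For each $z\in S$ choose $v\in\Z^2$ with $|z-3Rv|\leq 3R/\sqrt2$. The distances from $z$ to $p_v$, $p_{v+e_1}$, and $p_{v+e_2}$ are at most $(3/\sqrt2+4)R<7R$. The three side lines of the triangle on these points have no common point. Hence $z$ forms a non-degenerate triangle with one of the sides, and we add one such triangle to our collection.

We call the members of this collection \emph{basic triangles} and their sides \emph{edges}. They have the following properties:
\begin{itemize}
\item every edge is a short pair;
\item every point of $S$ is a vertex of a basic triangle;
\item two basic triangles at distance at most $\rho$ can be joined by a chain of $O(\rho+1)$ basic triangles in which consecutive triangles share an edge.
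\end{itemize}
In particular, $D(S)$ has at least three elements.

\subsection{Walks that visit few values}

\begin{lemma}\label{L:walk}
Let $g_0,\dots,g_m$ be a sequence in an abelian group that takes at most $N$ distinct values. Suppose that every difference $g_{i+1}-g_i$ lies in a set $E$. Then $g_m-g_0$ is a sum of fewer than $N$ elements of $E$.
\end{lemma}

\begin{proof}
If $g_i=g_j$ with $i<j$, delete the terms $g_{i+1},\dots,g_j$. This preserves the first and last values and the condition on the differences. Repeat until all terms are distinct.
\end{proof}

\subsection{Proof of Proposition~\ref{P:projections}}
Let $\rho_0$ be given by Proposition~\ref{P:directions} and write $D:=D(S)$. For $\theta\in D$, let $Y_\theta\subset\R$ be the set of values that $\pi_\theta$ takes on the short lines with direction $\theta$. Then
\begin{equation}\label{E:Y}
\text{every interval of length less than $c$ contains at most two points of $Y_\theta$.}
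\end{equation}
Indeed, if it contained three, then the middle line would have points of $S$ at distance less than $c$ on both sides, and it could not border a corridor.

\subsubsection{The local scale}
For $w\in\R^2$ choose an edge with an endpoint in $B(w,R)$, and let $s(w)$ be its length. The sides of a basic triangle have directions in the finite set $D$. By the law of sines, the ratios of their lengths belong to a fixed finite set. Following chains of basic triangles, we obtain two facts:
\begin{enumerate}[(a)]
\item there is a finite set $Q$ such that $s(w')/s(w)\in Q$ whenever $|w-w'|\leq1$;
\item for every $\rho>0$ there is a finite set $F_\rho\subset\R^2$ such that $p-q\in s(w)F_\rho$ for all $w\in\R^2$ and all $p,q\in S\cap B(w,\rho)$.
\end{enumerate}
For (b), write $p-q$ as a sum of $O(\rho+1)$ edge vectors. Each of them has direction in $D$, and its length divided by $s(w)$ lies in a finite set that depends only on $\rho$.

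\subsubsection{Finite local complexity}
Let $\ell$ be any line with direction $\theta\in D$, let $\nu$ be a unit normal to $\ell$, and let $w\in\ell$. By the choice of $\rho_0$, there are points
$$
p\in S\cap B(w+2\rho_0\nu,\rho_0)\quad\text{and}\quad q\in S\cap B(w-2\rho_0\nu,\rho_0)
$$
with $\pi_\theta(p),\pi_\theta(q)\in Y_\theta$. These two values are distinct, and both lie within $3\rho_0$ of the value of $\pi_\theta$ on $\ell$. So by \eqref{E:Y}, the non-zero number $\pi_\theta(p-q)$ takes $O(1)$ values as $w$ runs over $\ell$. By (b), this number belongs to $s(w)\,\pi_\theta(F_{3\rho_0})$. It follows that $s$ takes at most $N$ values on $\ell$, where $N$ does not depend on $\ell$.

Now move along $\ell$ in steps of length at most $1$, and apply Lemma~\ref{L:walk} in the multiplicative group of positive reals. By (a), for all $w,w'\in\ell$ the ratio $s(w')/s(w)$ is a product of fewer than $N$ elements of $Q$.

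Every point of the plane can be reached from the origin along two segments with directions in $D$. Hence $s$ takes finitely many values on $\R^2$. By (b), $S-S$ is locally finite.

\subsubsection{The projections}
Fix $\theta\in D$. Every point of $S$ is within distance $\rho_0$ of a point $p\in S$ with $\pi_\theta(p)\in Y_\theta$. By finite local complexity, $\pi_\theta(S)$ is therefore contained in finitely many translates of $Y_\theta$. So by \eqref{E:Y}, an interval of length $\rho$ contains $O(\rho+1)$ points of $\pi_\theta(S)$.

Let $p,q\in S$ satisfy $|\pi_\theta(q-p)|\leq\rho$. Since $S$ is $R$-dense, there are points $p=z_0,z_1,\dots,z_m=q$ of $S$, all within distance $R$ of the segment $[p,q]$, with $|z_{i+1}-z_i|\leq3R$. The numbers $\pi_\theta(z_i)$ lie in an interval of length $\rho+2R$, so they take $O(\rho+1)$ distinct values, however large $m$ is. Their consecutive differences lie in the finite set
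$$
E:=\pi_\theta\bigl((S-S)\cap B(0,3R)\bigr).
$$
By Lemma~\ref{L:walk}, $\pi_\theta(q-p)$ is a sum of $O(\rho+1)$ elements of $E$. Hence $\pi_\theta(S-S)\cap[-\rho,\rho]$ is finite.\qed

\section{The number field}\label{S:field}
This section is devoted to the proof of Proposition~\ref{P:field}. We let $S$ be as in its statement. Note that $D(S)$ is finite, by finite local complexity.

\subsection{Choice of coordinates}
Construct basic triangles as in Section~\ref{SS:basic}. Choose affine coordinates $(x,y)$ in which one of them has vertices $(0,0)$, $(1,0)$, and $(0,1)$. The directions in $D(S)$ are then the kernels of the forms
\begin{equation}\label{E:forms}
x,\qquad y,\qquad x+\lambda y\quad(\lambda\in\Sigma),
\end{equation}
where $\Sigma$ is a finite set of non-zero reals that contains $1$. By hypothesis, $\pi(S-S)$ is locally finite for each form $\pi$ in \eqref{E:forms}.

Let $K:=\Q(\Sigma)$; we do not yet know that this is a number field. The sides of a basic triangle have directions defined over $K$. So if two of its vertices lie in $K^2$, then the third does too. Following chains of basic triangles, we get
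\begin{equation}\label{E:inK}
S\subset K^2.
\end{equation}
There are finitely many edge vectors, so $S$ is contained in a finitely generated subgroup of $K^2$. In particular, the $\Q$-span $V\subset K$ of $x(S)$ is finite dimensional.

\subsection{Additive functions of the coordinates}
Let $\mathcal A$ be the complex vector space of all $\Q$-linear maps $\phi\colon\R\to\C$. For $\phi\in\mathcal A$ and $\lambda\in\R$ define $\phi_\lambda\in\mathcal A$ by $\phi_\lambda(t):=\phi(\lambda t)$. In this subsection the implied constants may depend on $\phi$.

\begin{lemma}\label{L:kappa}
There is a linear functional $\kappa\colon\mathcal A\to\C$ such that for every $\phi\in\mathcal A$ we have
\begin{equation}\label{E:kappa}
\phi(x(p))=\kappa(\phi)\,x(p)+O(1),\qquad \phi(y(p))=\kappa(\phi)\,y(p)+O(1),\qquad p\in S.
\end{equation}
The functional $\kappa$ is non-zero, and $\kappa(\phi)$ depends only on the restriction of $\phi$ to $V$. Moreover,
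\begin{equation}\label{E:eigen}
\kappa(\phi_\lambda)=\lambda\,\kappa(\phi)\quad\text{ for all }\phi\in\mathcal A\text{ and }\lambda\in\Sigma.
\end{equation}
\end{lemma}

\begin{proof}
For every $w\in\R^2$ choose $p(w)\in S$ with $p(w)=w+O(1)$. Fix $\phi\in\mathcal A$ and a form $\pi$ from \eqref{E:forms}. For each $t\in\R$ choose $w_t$ with $\pi(w_t)=t$, and put $g_\pi(t):=\phi(\pi(p(w_t)))$.

If $\pi(w)=t$, then $\pi(p(w)-p(w_t))$ is a bounded element of $\pi(S-S)$, so it lies in a fixed finite set. Hence
\begin{equation}\label{E:g}
\phi(\pi(p(w)))=g_\pi(\pi(w))+O(1),\qquad w\in\R^2.
\end{equation}
Since $0\in S$, the set $\pi(S)$ is locally finite. So $g_\pi$ is bounded on bounded intervals.

Apply \eqref{E:g} at $w=(t,u)$ to the forms $x$, $y$, and $x+y$. Since $\phi$ is additive, we get
$$
g_x(t)+g_y(u)=g_{x+y}(t+u)+O(1),\qquad t,u\in\R.
$$
Taking $u=0$ and then $t=0$ shows that the three functions differ by bounded functions. So $g_x(t+u)=g_x(t)+g_x(u)+O(1)$. By the result on approximately additive functions in Section~\ref{S:back}, there is a number $\kappa(\phi)$ such that $g_x(t)$ and $g_y(t)$ both equal $\kappa(\phi)t+O(1)$. Together with \eqref{E:g} this gives \eqref{E:kappa}, since we may choose $p(w)=w$ for $w\in S$.

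The set $x(S)$ is unbounded, so the first identity in \eqref{E:kappa} determines $\kappa(\phi)$. It follows that $\kappa$ is linear, that $\kappa(\phi)$ depends only on $\phi|_V$, and that $\kappa$ takes the value $1$ on the inclusion $\R\to\C$.

Finally, let $\lambda\in\Sigma$. Applying \eqref{E:kappa} to $\phi$ and to $\phi_\lambda$, we get
$$
\phi\bigl(x(p)+\lambda y(p)\bigr)=\kappa(\phi)\,x(p)+\kappa(\phi_\lambda)\,y(p)+O(1),\qquad p\in S.
$$
Take $p=p(w)$ with $w=(-\lambda u,u)$. The left hand side is bounded in $u$, by \eqref{E:g} for the form $x+\lambda y$. The right hand side equals $(\kappa(\phi_\lambda)-\lambda\kappa(\phi))u+O(1)$. Letting $u\to\infty$ gives \eqref{E:eigen}.
\end{proof}

\subsection{Proof of Proposition~\ref{P:field}}
We first show that $K$ is a number field. Let $v_1,\dots,v_n$ be a basis of $V$ over $\Q$. Choose $\Q$-linear maps $\psi_1,\dots,\psi_n\colon\R\to\Q$ with $\psi_i(v_j)=\delta_{ij}$. Every $\phi\in\mathcal A$ agrees on $V$ with $\sum_i\phi(v_i)\psi_i$, so
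$$
\kappa(\phi)=\sum_{i=1}^n\phi(v_i)\,\kappa(\psi_i).
$$
Hence the set
$$
W:=\{\kappa(\phi)\colon\phi\in\mathcal A\text{ takes only rational values}\}
$$
is the $\Q$-span of $\kappa(\psi_1),\dots,\kappa(\psi_n)$. It is finite dimensional, and it is non-zero because $\kappa\neq0$.

If $\phi$ takes only rational values, then so does $\phi_\lambda$. By \eqref{E:eigen}, we have $\lambda W\subset W$ for every $\lambda\in\Sigma$. So every $\lambda\in\Sigma$ is algebraic, and $K$ is a number field.

Next, let $\sigma\colon K\to\C$ be an embedding other than the identity, and extend it to some $\phi\in\mathcal A$. Since $\Sigma$ generates $K$, there exists $\lambda\in\Sigma$ with $\sigma(\lambda)\neq\lambda$. The maps $\phi_\lambda$ and $\sigma(\lambda)\phi$ agree on $K$, and hence on $V$. By \eqref{E:eigen},
$$
\lambda\,\kappa(\phi)=\kappa(\phi_\lambda)=\sigma(\lambda)\,\kappa(\phi),
$$
so $\kappa(\phi)=0$. Now \eqref{E:inK} and \eqref{E:kappa} show that $\sigma(x(p))$ and $\sigma(y(p))$ are bounded on $S$.

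Since $S$ lies in a finitely generated subgroup of $K^2$, there exists $m\in\N$ with $mS\subset\CO_K^2$. We conclude that $mS\subset\Lambda(K,C)$ for some $C>0$.\qed

\section{Rich lines and proof of Theorem~\ref{th:lines}}\label{S:lines}
Here we bound the number of short lines in a large disc by an orthogonality argument. Let $S$ be an $R$-dense set with no small triangles. By Lemma~\ref{L:isolated}, there exists $c\in(0,R]$ such that the distance from a point of $S$ to a short line is either $0$ or at least $c$. In this section the implied constants depend only on $c$ and $R$, so we can assume that the disc is $B(0,T)$, with $T$ large.

Let $\CL$ be the set of lines through short pairs contained in $B(0,2T)$. Every point of $S$ has another point of $S$ within distance $3R$, so these lines cover $S\cap B(0,T)$. It suffices to show that $|\CL|\ll T$.

\subsection{Test functions on strips}
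For $\ell\in\CL$ let $d_\ell$ be a signed distance to $\ell$. This is an affine function with gradient of norm $1$.

Choose a real function $\psi\in C_c^\infty(\R)$ such that $\psi\geq0$ outside $(c/4,3c/4)$, $\psi\geq1$ on $[2R,6R]$, and $\int\psi(t)t^j\,dt=0$ for $0\leq j\leq3$. The moment conditions can be met by modifying $\psi$ inside $(c/4,3c/4)$. They imply that $\psi$ is the fourth derivative of a function in $C_c^\infty(\R)$.

Choose also a smooth $\Phi\colon\R^2\to[0,1]$ that equals $1$ on $B(0,3)$ and vanishes outside $B(0,4)$. For real functions $g,h$ and for $\ell\in\CL$ put
$$
\langle g,h\rangle:=\int g(w)\,h(w)\,\Phi(w/T)\,dw,\qquad g_\ell:=\psi\circ d_\ell.
$$

\begin{lemma}\label{L:gram}
For every $\ell\in\CL$ we have $\sum_{\ell'\in\CL}|\langle g_\ell,g_{\ell'}\rangle|\ll T$.
\end{lemma}

\begin{proof}
Let $\alpha\in[0,\pi/2]$ be the angle between $\ell$ and $\ell'$. The integrand of $\langle g_\ell,g_{\ell'}\rangle$ is supported in a rectangle along $\ell$ of area $O(T)$. In the direction of $\ell$, the function $g_\ell$ is constant and $d_{\ell'}$ has derivative $\pm\sin\alpha$. We use the trivial bound if $T\sin\alpha\leq1$, and otherwise integrate by parts four times in this direction. This gives
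\begin{equation}\label{E:decay}
|\langle g_\ell,g_{\ell'}\rangle|\ll T\,(1+T\sin\alpha)^{-4}.
\end{equation}

Fix $k\geq1$ and consider the lines $\ell'$ with $T\sin\alpha\leq k$ and $\langle g_\ell,g_{\ell'}\rangle\neq0$. For each of them, $d_\ell$ and $d_{\ell'}$ are both $O(1)$ at some point of $B(0,4T)$. For a suitable sign, the gradient of $\pm d_{\ell'}-d_\ell$ is $O(k/T)$. So this affine function is $O(k)$ on $B(0,2T)$.

On the other hand, if $\ell',\ell''\in\CL$ are distinct, then one of the two points that span $\ell'$ is not on $\ell''$. At that point $|d_{\ell'}\pm d_{\ell''}|\geq c$.

Thus the lines under consideration give a $c$-separated subset of a ball of radius $O(k)$ in the three-dimensional space of affine functions, equipped with the supremum norm on $B(0,2T)$. So there are $O(k^3)$ of them. Summing \eqref{E:decay} over dyadic ranges of $T\sin\alpha$ proves the lemma.
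\end{proof}

\subsection{Proof of Theorem~\ref{th:lines}}
Let $f$ be the indicator function of $S+B(0,c/4)$, and let $\ell\in\CL$. By the choice of $c$, the function $f$ vanishes where $c/4<d_\ell<3c/4$. Hence $fg_\ell\geq0$ everywhere.

The strip $\{2R\leq d_\ell\leq6R\}$ contains $\gg T$ disjoint discs of radius $2R$ inside $B(0,3T)$. Each of them contains a disc of radius $c/4$ centered at a point of $S$. Therefore $\langle f,g_\ell\rangle\gg T$.

By the Cauchy--Schwarz inequality and Lemma~\ref{L:gram},
$$
(|\CL|\,T)^2\ll\Bigl\langle f,\sum_{\ell\in\CL}g_\ell\Bigr\rangle^2\leq\langle f,f\rangle\sum_{\ell,\ell'\in\CL}|\langle g_\ell,g_{\ell'}\rangle|\ll T^2\cdot|\CL|\,T.
$$
So $|\CL|\ll T$. Since $B(0,T)$ contains $\gg T^2$ points of $S$, one of these lines contains $\gg T$ of them.\qed

\appendix
\section{Grids in arithmetic sets and projective rigidity}
We prove here the two facts used for Theorem~\ref{th:grids}. Both are standard in nature. The first follows the known argument for finding arithmetic progressions in Meyer sets (see \cite{KST}), and the second is the classical construction of a M\"obius net.

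\begin{lemma}\label{L:copies}
A relatively dense arithmetic set contains an affine copy of every finite set $\Gamma\subset\Z^2$.
\end{lemma}

\begin{proof}
We can assume that our set $S$ is an $R$-dense subset of $\Lambda(K,C)$. For each $p\in\Lambda(K,1)$ choose $p'\in S\cap B(p,R)$, and give $p$ the color $p'-p$. The colors lie in $\Lambda(K,C+1)\cap B(0,R)$. This set is finite, because only finitely many integers of $K$ have all their conjugates below a given bound.

Let $G$ be given by Gallai's theorem for $\Gamma$ and this number of colors. By Minkowski's convex body theorem, there is a non-zero $t\in\CO_K$ with $|\sigma(t)|\leq1/G$ for every $\sigma\neq\mathrm{id}$. Then $t\cdot\{0,\dots,G\}^2\subset\Lambda(K,1)$, so some set $t(v+k\Gamma)$ is monochromatic. Its translate by the common color is contained in $S$.
\end{proof}

Recall that $\Gamma_N$ consists of $\{0,\dots,N\}^2$ and the points at infinity in the directions $e_1$, $e_2$, and $e_1+e_2$. We denote these three points by $P_1$, $P_2$, and $P_3$.

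\begin{lemma}\label{L:rigid}
Let $\tau$ be an injective map from $\Gamma_N$ to the real projective plane such that three points are collinear if and only if their images are collinear. Then $\tau$ is the restriction of a projective transformation.
\end{lemma}

\begin{proof}
No three of the points $(0,0)$, $(1,1)$, $P_1$, $P_2$ are collinear. After composing with a projective transformation, we can assume that $\tau$ fixes all four. If a point of $\Gamma_N$ lies on two distinct lines, each of which passes through two fixed points, then it is fixed too.

This shows first that $(1,0)$, $(0,1)$, and $P_3$ are fixed. Suppose that $(k,0)$ is fixed, where $k<N$. The point $(k+1,1)$ lies on the line through $(k,0)$ and $P_3$, and on the line through $(0,1)$ and $P_1$. So it is fixed. The point $(k+1,0)$ lies on the line through $(k+1,1)$ and $P_2$, and on the line through $(0,0)$ and $P_1$. So it is fixed as well.

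By induction all points $(i,0)$ are fixed, and by symmetry so are all points $(0,j)$. Finally, $(i,j)$ lies on the line through $(i,0)$ and $P_2$, and on the line through $(0,j)$ and $P_1$. Hence $\tau$ is the identity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGHJ} M.~Baake, F.~G\"otze, C.~Huck, T.~Jakobi. Radial spacing distributions from planar point sets. {\em Acta Crystallogr. A} {\bf 70} (2014).

\bibitem{CPZ} A.~Cohen, C.~Pohoata, D.~Zakharov. A new upper bound for the Heilbronn triangle problem. arXiv:2305.18253.

\bibitem{EPS} P.~Erd\H{o}s, G.~Purdy, E.~Straus. On a problem in combinatorial geometry. {\em Discrete Math.} {\bf 40} (1982).

\bibitem{FR} D.~Frettl\"oh, C.~Richard. Dynamical properties of almost repetitive Delone sets. {\em Discrete Contin. Dyn. Syst.} {\bf 34} (2014).

\bibitem{GRS} R.~Graham, B.~Rothschild, J.~Spencer. {\em Ramsey theory.} Second edition, Wiley, 1990.

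\bibitem{Ha} G.~Hammarhjelm. The density and minimal gap of visible points in some planar quasicrystals. {\em Discrete Math.} {\bf 345} (2022).

\bibitem{Hy} D.~Hyers. On the stability of the linear functional equation. {\em Proc. Nat. Acad. Sci. U.S.A.} {\bf 27} (1941).

\bibitem{KST} A.~Klick, N.~Strungaru, A.~Tcaciuc. On arithmetic progressions in model sets. {\em Discrete Comput. Geom.} {\bf 67} (2022).

\bibitem{KL} S.~Konyagin, I.~{\L}aba. Distance sets of well-distributed planar sets for polygonal norms. {\em Israel J. Math.} {\bf 152} (2006).

\bibitem{La} J.~Lagarias. Geometric models for quasicrystals I. Delone sets of finite type. {\em Discrete Comput. Geom.} {\bf 21} (1999).

\bibitem{MS} J.~Marklof, A.~Str\"ombergsson. Visibility and directions in quasicrystals. {\em Int. Math. Res. Not.} (2015).

\bibitem{Me} Y.~Meyer. {\em Algebraic numbers and harmonic analysis.} North-Holland, 1972.

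\bibitem{Ro} K.~Roth. On a problem of Heilbronn, II. {\em Proc. London Math. Soc.} {\bf 25} (1972).

\bibitem{SW04} J.~Smillie, B.~Weiss. Minimal sets for flows on moduli space. {\em Israel J. Math.} {\bf 142} (2004).

\bibitem{SW10} J.~Smillie, B.~Weiss. Characterizations of lattice surfaces. {\em Invent. Math.} {\bf 180} (2010).

\bibitem{SSW} O.~Solan, Y.~Solomon, B.~Weiss. On problems of Danzer and Gowers and dynamics on the space of closed subsets of $\R^d$. {\em Int. Math. Res. Not.} (2017).

\bibitem{Vo} Ya.~Vorobets. Planar structures and billiards in rational polygons: the Veech alternative. {\em Russian Math. Surveys} {\bf 51} (1996).

\end{thebibliography}

\end{document}
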